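\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{mydef}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\eps}{\varepsilon}


\begin{document}

\title[Strong approximation of bridges]{Strong approximation of random walk bridges and random permutations in every dimension}
\author{Claude}
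\date{Autonomous unpublished manuscript}

\begin{abstract}
The Koml\'os--Major--Tusn\'ady approximation is established for bridges of random walks in any dimension. For lattice steps, and for steps with a density in some $L^s$, $s>1$, we find the exact set of interior slopes at which a bridge of length $n$ can be coupled with a Brownian bridge within $O(\log n)$. At these slopes the error has exponential tails. In dimension one this removes most of the assumptions in a theorem of Dimitrov and Wu. The couplings come from a strong approximation, with optimal rate, for the partial sums of a randomly permuted family of vectors. It also covers walks conditioned on any permutation invariant event, with no regularity assumption on the steps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about how closely a random walk bridge can follow a Brownian bridge. It helps to picture the bridge as being produced in two stages. First a bag is filled with $n$ steps which add up to the prescribed endpoint. Then the steps are drawn from the bag in random order. The pinning acts only on the first stage, while the Brownian shape is created by the second. One may therefore expect pinning to cost nothing in accuracy, as long as it does not force long steps into the bag. We show that this is the case.

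For free walks the answer is classical. Koml\'os, Major and Tusn\'ady \cite{KMT} coupled $n$ real steps having an exponential moment with a Brownian motion, so that the error exceeds $C(\log n+t)$ with probability at most $e^{-t}$. The extension to $\R^d$ is due to Einmahl \cite{Ein} and, with the optimal rate, to Zaitsev \cite{Zai}.

Much less is known for bridges, although such couplings are a basic tool in the study of loop soups and line ensembles. Bridges with two-valued steps are treated in \cite{LTF}, \cite{Cha} and \cite{CD}. Borisov \cite{Bor} estimated the rate of convergence in the one-dimensional conditional invariance principle. The most general coupling is that of Dimitrov and Wu \cite{DW}, in dimension one. Besides an exponential moment, they need several further assumptions: for continuous steps these include an interval of support, polynomial decay of the characteristic function, a Gaussian bound on one tail, and an a priori estimate on the maximum of the bridge. They raise the question of whether these assumptions can be relaxed or removed. In higher dimension we know of logarithmic couplings only for special walks which split into independent one-dimensional ones, see \cite{LTF} and \cite{Qian}.

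Theorem \ref{slopes} gives a necessary and sufficient condition, valid in every dimension. Bridges with an interior slope $v$ admit a logarithmic coupling if and only if some exponential tilt of the step law has mean $v$ and an exponential moment. Theorem \ref{allends} deals with the estimate of \cite{DW}, which involves all endpoints at once. It shows that their a priori estimate on the maximum is the only additional assumption needed, and that it is necessary.

\subsection*{Random permutations}
These results rest on a statement about the second stage alone. Theorem \ref{population} couples the partial sums of $n$ given vectors, taken in random order, with a Brownian bridge. The error is $O(\log n)$ under an exponential moment and $O(n^{1/p})$ under a moment of order $p>4$. For general real populations, Einmahl and Mason \cite{EM} used the Skorokhod embedding, whose accuracy stops at the order $n^{1/4}$. The logarithmic rate was obtained by Chatterjee \cite{Cha} for the values $\pm1$, and by Bhattacharjee and Goldstein \cite{BG} for values in a fixed finite subset of $\R$.

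The proof follows the dyadic scheme of \cite{KMT}. As in \cite{BG}, we condition on the whole content of a dyadic block, rather than on its sum, and we keep track of its empirical covariance. Two further ingredients allow for arbitrary dimension and unbounded steps. The first is a coupling of a vector valued sum of random signs with a Gaussian vector (Lemma \ref{signs}). It is obtained by transport along the Ornstein--Uhlenbeck flow. This method goes back to Otto and Villani \cite{OV} and was developed for normal approximation by Bonis \cite{Bon} and by Fang and Koike \cite{FK}; see also \cite{YA} for related work on the strong approximation of bounded real variables. The second is a stopping rule, in the spirit of the Calder\'on--Zygmund decomposition, which deletes long steps from the blocks where they are too frequent. No earlier strong approximation theorem is used.

\subsubsection*{Organization of the paper}
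Section 2 contains the results on permutations and symmetric conditioning, and Section 3 those on walks pinned at a point. All four theorems are proved in Section 4. The Appendix states the results we quote and proves two auxiliary lemmas.

\subsubsection*{General notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm of a matrix, and $\|\cdot\|_k$ for an $L^k$ norm. The bridge of a sequence $x=(x_1,\dots,x_m)$ in $\R^d$ is
\[
\br_j(x)=\sum_{i\le j}x_i-\frac jm\sum_{i\le m}x_i,\qquad 0\le j\le m .
\]
The letter $\gamma=(\gamma_1,\dots,\gamma_n)$ denotes independent standard Gaussian vectors of $\R^d$, and $B_j=\br_j(\gamma)$. Thus $B$ is a standard Brownian bridge of duration $n$, observed at integer times. Between integer times a Brownian bridge differs from its linear interpolation by $n$ bridges of duration one, so all our bounds extend to real times. Throughout, $n\ge2$. The positive constants $c,C$ may change from line to line.

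\section{Random permutations and symmetric conditioning}

\subsubsection*{Preliminaries}
We fix $d\ge1$, $p>4$ and $K\ge1$. In this section, constants depend only on these three numbers.

\begin{mydef}
Let $\tau>0$. A probability measure $\mu$ on $\R^d$ belongs to $\cM(\tau)$ if it is centered, its covariance is $\id$, and
\[
\int|x|^p\,d\mu\le K,\qquad \int e^{|x|/\tau}\,d\mu\le 2 .
\]
\end{mydef}

Note that $\tau\ge1/\sqrt2$, because $e^u-1\ge u^2/2$ for $u\ge0$. After an affine change of variables, every nondegenerate law with an exponential moment belongs to such a class.

\subsubsection*{Sampling without replacement}
We begin with a deterministic bag of steps.

\begin{theorem}\label{population}
Let $a_1,\dots,a_n\in\R^d$ be such that $\frac1n\sum_i\delta_{a_i}\in\cM(\tau)$. Let $\pi$ be a uniform random permutation and $X_i=a_{\pi(i)}$. There is a coupling of $X$ and $B$ such that for all $t\ge0$
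\[
\bbP\Big(\max_{j\le n}|\br_j(X)-B_j|>C\tau(\log n+t)\Big)\le e^{-t}.
\]
\end{theorem}

\begin{remark}[Polynomial moments]
Assume only that the population is centered, has covariance $\id$ and satisfies $\frac1n\sum|a_i|^p\le K$. Take $\tau=A(Kn)^{1/p}/\log n$. Then $|a_i|/\tau\le(\log n)/A$ for every $i$. Separating the terms with $|a_i|\le\tau/2$, we find
\[
\frac1n\sum_i e^{|a_i|/\tau}\le e^{1/2}+(2\log n/A)^p\,n^{1/A-1}\le2
\]
if $A=A(p)$ is large. Hence the error is at most $Cn^{1/p}$ with probability at least $1-1/n$.
\end{remark}

\begin{remark}[Sharpness]
With high probability the increments of $B$ are $O(\sqrt{\log n})$. In any coupling the error is then at least $\frac12\max_i|a_i|-O(\sqrt{\log n})$. A population may contain a vector of length $c\log n$ under an exponential moment bound, and one of length $cn^{1/p}$ under a $p$-th moment bound. So neither rate can be improved.
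\end{remark}

\subsubsection*{Conditioned walks}
The bag may also be random. In the next statement $\mu$ may be discrete, continuous or singular.

\begin{theorem}\label{symmetric}
Let $\mu\in\cM(\tau)$ and $L\ge1$. Let $X=(X_1,\dots,X_n)$ have a law $\bbQ$ which is invariant under permutations and satisfies $\bbQ\le L\,\mu^{\otimes n}$. There is a coupling of $X$ and $B$ in which $B$ is independent of the empirical measure of $X$, and for all $t\ge0$
\[
\bbP\Big(\max_{j\le n}|\br_j(X)-B_j|>C\tau(\log n+\log L+t)\Big)\le e^{-t}.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The theorem applies to independent steps conditioned on a symmetric event $E$, with $L=1/\mu^{\otimes n}(E)$. The event may constrain the endpoint, the energy $\sum|X_i|^2$, the number of steps of each type, or all of these. If its probability is at least a negative power of $n$, the error is $O(\log n)$.
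\item The case $L=1$ contains Zaitsev's theorem \cite{Zai} for identically distributed steps, without his explicit constants. Indeed, apply it to $n^2$ steps and keep the first $n$. The linear terms in the two bridges are then at most $\frac1n|\sum_{i\le n^2}X_i|$ and $\frac1n|\sum_{i\le n^2}\gamma_i|$, which have exponential tails uniformly in $n$.
\end{enumerate}
\end{remark}

\section{Random walks pinned at a point}

\subsubsection*{Preliminaries}
Let $\bbG$ be $\Z^d$ with the counting measure, or $\R^d$ with the Lebesgue measure. Let $f$ be a probability density on $\bbG$. No moment of $f$ is assumed to be finite.

\begin{assumption}\label{as}
If $\bbG=\Z^d$, the differences of points of the support of $f$ generate $\Z^d$. If $\bbG=\R^d$, then $f\in L^s$ for some $s>1$.
\end{assumption}

In the lattice case this is only a normalization: any nondegenerate lattice walk satisfies it after an affine change of the steps. Set
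\[
f_n(z)=\int f(x_1)\cdots f(x_{n-1})\,f(z-x_1-\dots-x_{n-1})\,dx_1\cdots dx_{n-1}.
\]
We call $(n,z)$ \emph{admissible} if $0<f_n(z)<\infty$. The bridge $\bbP^{n,z}$ is then the law of $(X_1,\dots,X_n)$, where $(X_1,\dots,X_{n-1})$ has density proportional to the integrand and the $n$ steps add up to $z$. This law is invariant under permutations. For a $d\times d$ matrix $A$ and a coupling of $\bbP^{n,z}$ with $B$, we put $S_j=X_1+\dots+X_j$ and
\[
\Delta(A)=\max_{j\le n}\Big|S_j-\frac jn z-AB_j\Big| .
\]

Let $\Lambda(\theta)=\log\int e^{\theta\cdot x}f(x)\,dx$, and let $\Theta$ be the interior of $\{\Lambda<\infty\}$. The tilted densities $f^\theta(x)=e^{\theta\cdot x-\Lambda(\theta)}f(x)$ all have the same bridges as $f$.

\begin{mydef}
The set of \emph{regular slopes} is $\cV=\nabla\Lambda(\Theta)$. If $v=\nabla\Lambda(\theta)$ with $\theta\in\Theta$, we denote by $\Gamma_v$ the covariance matrix of $f^\theta$.
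\end{mydef}

The Hessian of $\Lambda$ is positive definite on $\Theta$. Hence $\cV$ is open, possibly empty, and $\nabla\Lambda:\Theta\to\cV$ is a diffeomorphism.

\subsection{The slopes which admit a logarithmic coupling}

\begin{theorem}\label{slopes}
Let $f$ satisfy Assumption \ref{as}.
\begin{enumerate}[(i)]
\item Let $\cK\subset\cV$ be compact. There are $C$ and $n_0$ such that, if $n\ge n_0$, $z\in\bbG$ and $z/n\in\cK$, then $(n,z)$ is admissible and there is a coupling of $\bbP^{n,z}$ and $B$ with
\[
\bbP\Big(\Delta\big(\Gamma_{z/n}^{1/2}\big)>C(\log n+t)\Big)\le e^{-t}\qquad\text{for all }t\ge0 .
\]
\item Conversely, let $v$ be an interior point of the convex hull of the support of $f$. Suppose that there are a constant $C$ and, for all large $n$, admissible pairs $(n,z_n)$ with $z_n/n\to v$, uniformly bounded matrices $A_n$, and couplings such that
\[
\liminf_{n\to\infty}\bbP\big(\Delta(A_n)\le C\log n\big)>0 .
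\]
Then $v\in\cV$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item If $\Lambda$ is finite everywhere, $\cV$ is the whole interior of the convex hull of the support. So the theorem covers every walk of finite range on $\Z^d$, including the simple random walk.
\item In dimension one it covers laws excluded in \cite{DW}, such as the density $\frac12e^{-|x|}$ and laws whose support has gaps.
\item A bridge may admit a logarithmic coupling when the free walk does not. For $f(k)$ proportional to $(1+k)^{-4}$ on the nonnegative integers, $\cV$ is the open interval between $0$ and the mean of $f$.
\end{enumerate}
\end{remark}

\subsection{One covariance for all endpoints}

In \cite{DW} the covariance of the Brownian bridge is fixed, and all endpoints are allowed at the price of a Gaussian factor. The next theorem says exactly when this is possible.

\begin{theorem}\label{allends}
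Let $f$ satisfy Assumption \ref{as} and let $v\in\cV$. The following are equivalent.
\begin{enumerate}[(a)]
\item For every $\eta>0$ there are $\lambda,C>0$ such that for all admissible $(n,z)$ there is a coupling with
\begin{equation}\label{dw}
\bbE\exp\big(\lambda\Delta(\Gamma_v^{1/2})\big)\le Cn^C\exp\big(\eta|z-nv|^2/n\big).
\end{equation}
\item For every $\eta>0$ there are $\lambda,C>0$ such that for all admissible $(n,z)$
\[
\bbE^{n,z}\exp\Big(\lambda\max_{j\le n}|S_j|\Big)\le C\exp\big(\eta(n+|z|^2/n)\big).
\]
\end{enumerate}
Whether or not (b) holds, (a) is true when restricted to large $n$ and to $z/n$ in a given compact subset of $\cV$.
\end{theorem}

\begin{remark}
For $\bbG=\R$, condition (b) is Assumption C6 of \cite{DW}, and \eqref{dw} is the conclusion of the main theorems there. It is shown in \cite[Section 7.2]{DW} that this conclusion can fail for lattice steps with an exponential moment. So (b) is not automatic.
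\end{remark}

\section{Proof of the main results}

\subsection*{Proof of Theorems \ref{population} and \ref{symmetric}}

Lemma \ref{signs} provides the coupling used inside one block. Lemma \ref{scheme} assembles these couplings for an arbitrary population and leaves two error terms, which are estimated in Lemmas \ref{cost} and \ref{root}.

\subsubsection*{A coupling for sums of signs}

\begin{lemma}\label{signs}
Let $b_1,\dots,b_h\in\R^d$ be such that $V=\sum_ib_ib_i^T$ is invertible. Put $u_i=V^{-1/2}b_i$ and $\kappa^2=\sum_i|b_i|^2|u_i|^2$. There is a coupling of a uniform vector $\eps\in\{-1,1\}^h$ with a centered Gaussian vector $Z$ of covariance $V$ such that
\[
\bbE\exp\bigg(\frac{|\sum_i\eps_ib_i-Z|}{50\sqrt d\,\kappa}\bigg)\le2 .
\]
\end{lemma}

\begin{proof}
Let $R=\sum_i\eps_ib_i$, and let $g$ be a standard Gaussian vector independent of $\eps$. For $s>0$ put
\[
Y_s=\frac{R+\sqrt s\,V^{1/2}g}{\sqrt{1+s}},\qquad\text{so that}\qquad
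\dot Y_s=\frac{s^{-1/2}V^{1/2}g-R}{2(1+s)^{3/2}} .
\]
Let $w_s(y)=\bbE(\dot Y_s\mid Y_s=y)$. This is a linear combination of $y$ and $\bbE(R\mid Y_s=y)$. Since $R$ takes finitely many values, $w$ is smooth, and Lipschitz in $y$ locally uniformly in $s\in(0,\infty)$. For test functions $\phi$ we have $\frac d{ds}\bbE\phi(Y_s)=\bbE(\nabla\phi\cdot w_s)(Y_s)$. Let $\tilde Y$ solve $\frac{d}{ds}\tilde Y_s=w_s(\tilde Y_s)$, with $\tilde Y_1$ distributed as $Y_1$. By Theorem \ref{flow}, $\tilde Y_s$ has the law of $Y_s$ for every $s$. Hence the length $\ell$ of the curve $(\tilde Y_s)_{s>0}$ satisfies
\begin{equation}\label{length}
\|\ell\|_k\le\int_0^\infty\|w_s(Y_s)\|_k\,ds,\qquad k=1,2,\dots
\end{equation}

Set $\eta_i=u_i\cdot g/\sqrt s$ and $\beta_i=|u_i|^2/s$. Then $s^{-1/2}V^{1/2}g=\sum_i\eta_ib_i$. Given the signs $(\eps_j)_{j\ne i}$, observing $Y_s$ is the same as observing $\eps_iu_i+\sqrt s\,g$. By Bayes' formula,
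\[
\bbE\big(\eps_i\mid Y_s,(\eps_j)_{j\ne i}\big)=\tanh\big(u_i\cdot(\eps_iu_i+\sqrt s\,g)/s\big)=\tanh(\eta_i+\eps_i\beta_i).
\]
Therefore
\[
2(1+s)^{3/2}\,w_s(Y_s)=\bbE\Big(\sum_i\big[\eta_i-\tanh(\eta_i+\eps_i\beta_i)\big]b_i\,\Big|\,Y_s\Big).
\]
Write $\tanh(\eta_i+\eps_i\beta_i)=e_i+\eps_io_i$, where $e_i$ and $o_i$ are the half sum and the half difference of $\tanh(\eta_i\pm\beta_i)$. They are functions of $g$ alone. The function $\tanh$ and its first two derivatives are bounded by one, so
\[
|o_i|\le\min(\beta_i,1)\le\sqrt{\beta_i},\qquad |e_i-\tanh\eta_i|\le2\min(\beta_i^2,1).
\]
Moreover $|\eta_i-\tanh\eta_i|\le\min(|\eta_i|,|\eta_i|^3)$, and $\|\eta_i\|_{3k}\le y_i:=\sqrt{3k\beta_i}$. The Khintchine inequality in Euclidean space, applied given $g$, yields $\|\sum_i\eps_io_ib_i\|_k\le\kappa\sqrt{k/s}$. Thus
\[
2(1+s)^{3/2}\|w_s(Y_s)\|_k\le\sum_i|b_i|\big[\min(y_i,y_i^3)+2\min(\beta_i^2,1)\big]+\kappa\sqrt{k/s}.
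\]
Direct integration gives
\begin{gather*}
\int_0^\infty\min(y_i,y_i^3)\,ds=12k|u_i|^2,\qquad
\int_0^\infty\min(\beta_i^2,1)\,ds=2|u_i|^2,\\
\int_0^\infty\frac{ds}{2\sqrt s\,(1+s)^{3/2}}=1 .
\end{gather*}
Since $\sum_i|u_i|^2=d$, we have $\sum_i|b_i||u_i|^2\le\sqrt d\,\kappa$. So \eqref{length} gives $\|\ell\|_k\le9k\sqrt d\,\kappa$. Using $k^k\le e^kk!$ and $9e<25$, we obtain $\bbE\exp(\ell/(50\sqrt d\,\kappa))\le2$.

In particular $\tilde Y_s$ has almost sure limits $\tilde Y_0$ and $\tilde Y_\infty$, at distance at most $\ell$. The first has the law of $R$, and the second is centered Gaussian with covariance $V$. Take $Z=\tilde Y_\infty$, and draw $\eps$ from its conditional law given $R=\tilde Y_0$.
\end{proof}

\subsubsection*{Halving and trimming}
Let $x$ be a sequence of length $m\ge4$, and $h=\lfloor m/2\rfloor$. We denote by $x^-$ its first $h$ terms and by $x^+$ the next $h$ terms. We put
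\[
H(x)=\sum_{i\le h}(x_i-x_{h+i}),\qquad
Q(x)=\Big(\frac1{2h}\sum_{i\le 2h}x_i-x_m\Big)\ind_{\{m\text{ odd}\}} .
\]
Then $\br_m(x)=0$, and a direct computation shows that
\begin{equation}\label{split}
\br_j(x)=\frac jmQ(x)+
\begin{cases}
\br_j(x^-)+\frac j{2h}H(x),& 1\le j\le h,\\[2pt]
\br_{j-h}(x^+)+\frac{2h-j}{2h}H(x),& h<j\le2h .
\end{cases}
\end{equation}
We will also use the bound $|\br_j(x)-\br_j(x')|\le\sum_i|x_i-x_i'|$.

We build a tree of intervals with root $O=\{1,\dots,n\}$. A node $I$ with $m=|I|\ge4$ is \emph{internal}. Its children $I^-$ and $I^+$ consist of its first $h$ and its next $h$ positions. If $m$ is odd, the last position of $I$ belongs to neither child and is called \emph{spare}. Nodes with two or three positions are leaves. The nodes containing a position $j$ form the \emph{branch} of $j$. It has at most $\log_2n$ nodes.

Put $q=(p+4)/2$, and let $l_0\ge0$ be an integer, to be fixed in Lemma \ref{cost} in terms of $p$ and $K$. For $l\ge l_0$, the $l$-th \emph{shell} is the set $\{2^l\le|x|<2^{l+1}\}$.

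\begin{mydef}
Let $X=(X_1,\dots,X_n)$. The $l$-th shell is \emph{crowded} at a node $I$ if it contains $X_i$ for more than $2^{-ql}|I|$ indices $i\in I$. The \emph{trimmed sequence} $X^I$ is obtained from $(X_i)_{i\in I}$ by replacing with $0$ each term whose shell is crowded at $I$ or at an ancestor of $I$.
\end{mydef}

Since $q>4$, every trimmed sequence satisfies
\begin{equation}\label{fourth}
\sum_{i\in I}|X_i^I|^4\le C_0|I|,\qquad C_0=2^{4l_0}+\sum_{l\ge0}2^{4l+4-ql}.
\end{equation}
Let $\delta_I$ be the sum of the norms of those $X_i$, $i\in I$, whose shell is crowded at $I$ but at no proper ancestor of $I$. Let $P_j$ be the set of spare positions of the nodes in the branch of $j$. The first error term is
\[
D_j=\sum_{I\ni j}\delta_I+\sum_{i\in P_j}|X_i| .
\]

For a sequence $x$ of length $m\ge2$ with sum $M$, the sample covariance is
\[
\Sigma(x)=\frac1{m(m-1)}\sum_{i<j}(x_i-x_j)(x_i-x_j)^T=\frac1{m-1}\Big(\sum_ix_ix_i^T-\frac{MM^T}m\Big).
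\]
Suppose that $x$ and $x'$ have length $h\ge2$, and that $\sum|x_i|^4$ and $\sum|x_i'|^4$ are at most $3C_0h$. Their sums are then at most $Ch$ in norm, and the second expression gives
\begin{equation}\label{lip}
h\,\|\Sigma(x)-\Sigma(x')\|\le C\sum_{i:\,x_i\ne x_i'}\big(1+|x_i|^2+|x_i'|^2\big).
\end{equation}
We put $\rho_I=\sqrt{|I|}\,\|\Sigma(X^I)-\id\|$. The second error term is $\rho_O^2$.

\subsubsection*{The dyadic construction}

\begin{lemma}\label{scheme}
Let $a_1,\dots,a_n\in\R^d$ be arbitrary. There is a coupling of a uniform permutation $\pi$ with $\gamma$, depending measurably on $a$, such that $X_i=a_{\pi(i)}$ satisfies, for all $1\le j\le n$ and $t\ge0$,
\[
\bbP\Big(|\br_j(X)-B_j|>C\big(\log n+t+D_j+\rho_O^2\big)\Big)\le e^{-t}.
\]
The constant $C$ depends only on $d$ and $C_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the coupling.} We distribute the labels $1,\dots,n$ down the tree. The root receives all of them. The internal nodes are visited in a fixed order in which parents precede children. Let $\cF_I$ be generated by the choices made before the visit to $I$. The set of labels received by $I$ is $\cF_I$-measurable, and so are their trimmed values at $I$. Let $m=|I|$ and $h=\lfloor m/2\rfloor$. At $I$ we do the following.
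\begin{enumerate}[(1)]
\item Order the labels uniformly at random, and let $y_1,\dots,y_m$ be their trimmed values. Put $b_k=y_k-y_{h+k}$ for $k\le h$, and $V_I=\sum_kb_kb_k^T$.
\item Given all this, draw a uniform vector of signs $\eps$ and a standard Gaussian vector $g_I$. If $V_I\ge h\,\id$, couple them as in Lemma \ref{signs}, with $Z=V_I^{1/2}g_I$. Otherwise draw them independently.
\item Exchange the labels in places $k$ and $h+k$ whenever $\eps_k=-1$. Give the first $h$ labels to $I^-$, the next $h$ to $I^+$, and the remaining one, if any, to the spare position.
\end{enumerate}
Finally, order the labels in each leaf uniformly at random.

Given $\cF_I$, the signs are independent of the order chosen in (1). So the order obtained in (3) is again uniform. It follows that the final arrangement $\pi$ is uniform. Note that $H(X^I)=\sum_k\eps_kb_k$.

Given $\cF_I$, the vector $g_I$ is standard Gaussian. Hence the $g_I$ are independent. On the other hand, write $\gamma_I=(\gamma_i)_{i\in I}$. The coefficients of $H(\gamma_I)$ and of $Q(\gamma_I)$ are orthogonal to each other, sum to zero, and are constant on each child of $I$. So the vectors $H(\gamma_I)$ and $Q(\gamma_I)$ of the internal nodes, and the bridges $\br(\gamma_I)$ of the leaves, are all independent. Since $H(\gamma_I)$ has covariance $2h\,\id$, we may realize $\gamma$ so that $H(\gamma_I)=\sqrt{2h}\,g_I$ at every internal node. Each operation above depends measurably on $a$.

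\smallskip
\emph{Step 2: the error at one node.} Put $\chi_I=|H(X^I)-V_I^{1/2}g_I|$ if $V_I\ge h\,\id$, and $\chi_I=0$ otherwise. In the first case, \eqref{fourth} gives $\kappa^2\le\sum_k|b_k|^4/h\le24C_0$ in Lemma \ref{signs}. Put also
\[
\zeta_I=\frac{\|V_I-2h\,\Sigma(X^I)\|}{\sqrt{2h}},\qquad
\xi_J=\sqrt h\,\big\|\Sigma(X^I|_J)-\Sigma(X^I)\big\|\quad\text{for }J=I^\pm .
\]
Given $\cF_I$, the matrices $V_I$ and $h\,\Sigma(X^I|_J)$ are functions of a uniform ordering of the trimmed values. By the first expression for $\Sigma$, their means are $2h\,\Sigma(X^I)$ and $h\,\Sigma(X^I)$.

Consider an ordering $y$, and let $i'$ be the place paired with $i$, with $i'=i$ for the spare place. By \eqref{lip} and the definition of $V_I$, transposing the places $i$ and $k$ changes each of these matrices by at most
\[
C\big(1+|y_i|^2+|y_k|^2+|y_{i'}|^2+|y_{k'}|^2\big).
\]
In view of \eqref{fourth}, Lemma \ref{herbst} applies to each entry with $\sigma^2=Cm$. Together with Lemma \ref{signs} and H\"older's inequality, this gives
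\begin{equation}\label{U}
\bbE\big(e^{cU_I}\mid\cF_I\big)\le2,\qquad\text{where }U_I=\chi_I+\zeta_I^2+\xi_{I^-}^2+\xi_{I^+}^2 .
\end{equation}

Let $r=\|V_I-2h\,\id\|/\sqrt{2h}$, so that $r\le\zeta_I+\rho_I$. Diagonalizing $V_I$, we see that $\|V_I^{1/2}-\sqrt{2h}\,\id\|\le r$. If $V_I\ge h\,\id$, then $|H(X^I)-\sqrt{2h}\,g_I|\le\chi_I+r|g_I|$. If not, then $r^2\ge h/2$. In that case $|H(X^I)|\le Ch\le Cr^2$ by \eqref{fourth}, and $\sqrt{2h}\,|g_I|\le2r|g_I|$. In both cases
\begin{equation}\label{node}
|H(X^I)-H(\gamma_I)|\le C\big(U_I+\rho_I^2+|g_I|^2\big).
\end{equation}

\smallskip
\emph{Step 3: the covariance along a branch.} Let $J$ be a child of $I$. The sequence $X^J$ is obtained from $X^I|_J$ by replacing some terms with $0$. These terms have norm at least one, and their norms add up to $\delta_J$. By \eqref{lip}, the Cauchy--Schwarz inequality and \eqref{fourth},
\[
h\,\big\|\Sigma(X^J)-\Sigma(X^I|_J)\big\|\le C\Big(\delta_J\sum_{i\in I}|X_i^I|^3\Big)^{1/2}\le C\sqrt{h\,\delta_J}.
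\]
As $h\le m/2$, it follows that $\rho_J\le2^{-1/2}\rho_I+\xi_J+C\sqrt{\delta_J}$. Hence $\rho_J^2\le\frac34\rho_I^2+C(U_I+\delta_J)$. Set $U_I=0$ for leaves. Summing along the branch of $j$, we obtain
\begin{equation}\label{rho}
\sum_{I\ni j}\rho_I^2\le C\Big(\rho_O^2+\sum_{I\ni j}(U_I+\delta_I)\Big).
\end{equation}

\smallskip
\emph{Step 4: summation.} For $I\ni j$, let $E_I$ be the distance between the bridges of $X^I$ and $\gamma_I$ at the rank of $j$ in $I$. Then $|\br_j(X)-B_j|\le\delta_O+E_O$. If $j$ belongs to a child $J$ of $I$, then \eqref{split} gives
\[
E_I\le E_J+\delta_J+|H(X^I)-H(\gamma_I)|+|Q(X^I)|+|Q(\gamma_I)| .
\]
If $j$ is the spare position of $I$, then $E_I=0$. If $I$ is a leaf, then $E_I\le C+\max_k|\br_k(\gamma_I)|$ by \eqref{fourth}. Also by \eqref{fourth}, $|Q(X^I)|\le C+|X_i|$ when $I$ has the spare position $i$. Combining these bounds with \eqref{node} and \eqref{rho}, we find
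\[
|\br_j(X)-B_j|\le C\Big(\log n+D_j+\rho_O^2+\sum_{I\ni j}U_I+\sum_{I\ni j}G_I\Big).
\]
Here $G_I=|g_I|^2+|Q(\gamma_I)|$ for internal nodes, and $G_I=\max_k|\br_k(\gamma_I)|$ for leaves.

The variable $U_I$ is known before any descendant of $I$ is visited. So \eqref{U} gives $\bbE\exp(c\sum_{I\ni j}U_I)\le2^{\log_2n}=n$. The $G_I$ are independent and satisfy $\bbE e^{cG_I}\le2$, so their sum obeys the same bound. Markov's inequality completes the proof.
\end{proof}

\subsubsection*{The two error terms}
We shall use the following property of $X$ and $\mu$:
\begin{equation}\label{dom}
\text{for distinct }i_1,\dots,i_k,\text{ the law of }(X_{i_1},\dots,X_{i_k})\text{ is at most }e^k\mu^{\otimes k}.
\end{equation}
It clearly holds for independent steps of law $\mu$. It also holds for a permuted population with empirical measure $\mu$, because $n(n-1)\cdots(n-k+1)\ge(n!)^{k/n}\ge(n/e)^k$.

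\begin{lemma}\label{cost}
There is $l_0=l_0(p,K)$ with the following property. Let $\mu\in\cM(\tau)$. For $l\ge l_0$, the mass $\mu_l$ of the $l$-th shell is at most $2^{-ql}$. If \eqref{dom} holds, then for all $j$ and $t\ge0$
\[
\bbP\big(D_j>C\tau(\log n+t)\big)\le e^{-t}.
\]
\end{lemma}

\begin{proof}
Define $\alpha\in(0,1)$ by $(1-\alpha)p=(p+q)/2$. Markov's inequality gives $\mu_l\le(K2^{-pl})^{1-\alpha}(2e^{-2^l/\tau})^\alpha$. Hence
\[
3e^2\,2^{ql}\mu_l\,e^{\alpha2^l/\tau}\le y_l:=6e^2K\,2^{-(p-q)l/2}.
\]
We fix $l_0$ so that $\sum_{l\ge l_0}y_l\le1/2$. The first assertion follows.

Let $I_l$ be the largest node in the branch of $j$ at which the $l$-th shell is crowded. Let $N_l$ be the number of $i\in I_l$ with $X_i$ in that shell, and $N_l=0$ if there is no such node. A shell contributes to $\delta_I$ for at most one node of the branch, so
\[
\sum_{I\ni j}\delta_I\le\sum_l2^{l+1}N_l .
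\]
If $N_l=k\ge1$, then $|I_l|<k2^{ql}$. So there are $k$ positions $i$ with $|i-j|<k2^{ql}$ and $X_i$ in the $l$-th shell. They are chosen among at most $3k2^{ql}$ positions, which can be done in at most $(3e\,2^{ql})^k$ ways. Different shells occupy different positions. By \eqref{dom}, for every finitely supported sequence $(k_l)$,
\[
\bbP(N_l=k_l\text{ for all }l)\le\prod_l\big(3e^2\,2^{ql}\mu_l\big)^{k_l}.
\]
Summing over $(k_l)$, we obtain
\[
\bbE\exp\Big(\frac\alpha\tau\sum_l2^lN_l\Big)\le\prod_{l\ge l_0}(1-y_l)^{-1}\le2 .
\]
Finally, \eqref{dom} gives $\bbE\exp(\sum_{i\in P_j}|X_i|/\tau)\le(2e)^{\log_2n}\le n^3$. Markov's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{root}
Let $X_1,\dots,X_n$ be independent with law $\mu\in\cM(\tau)$. Then for all $y\ge1$
\[
\bbP\big(\rho_O^2>Cy,\ \delta_O\le y\big)\le Ce^{-y}.
\]
\end{lemma}

\begin{proof}
By \eqref{fourth} we always have $\rho_O^2\le Cn$, so we may assume $y\le n$. Put $T=(n/y)^{1/4}\ge1$ and $X_i'=X_i\ind_{\{|X_i|\le T\}}$. The entries of $X_i'$ and $X_i'(X_i')^T$ are bounded by $T^2$ and have variance at most $C$. Their means differ from those of $X_i$ and $X_iX_i^T$ by at most $\bbE|X_i|^4/T^2$. Note that $T^2y=n/T^2=\sqrt{ny}$. By Bernstein's inequality, with probability at least $1-Ce^{-y}$,
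\begin{equation}\label{bern}
\Big|\sum_iX_i'\Big|+\Big\|\sum_iX_i'(X_i')^T-n\,\id\Big\|\le C\sqrt{ny}.
\end{equation}

There are two ways in which $X_i^O$ can differ from $X_i'$. The first is that $|X_i^O|>T$. By \eqref{fourth}, the sum of $|X_i|+|X_i|^2$ over these indices is at most $2C_0n/T^2$. The second is that $X_i$ has been trimmed and $|X_i|\le T$. Over these indices the same sum is at most $2T\delta_O$. When $\delta_O\le y$, both bounds are at most $C\sqrt{ny}$. So \eqref{bern} holds for $X^O$ as well, with a larger constant. The second expression for $\Sigma$ then gives $(n-1)\|\Sigma(X^O)-\id\|\le C\sqrt{ny}$, that is, $\rho_O^2\le Cy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{population}]
We use the coupling of Lemma \ref{scheme}. By Lemma \ref{cost}, no shell is crowded at the root. Hence $\Sigma(X^O)=\frac n{n-1}\id$ and $\rho_O^2\le2$. Since $\tau\ge1/\sqrt2$, Lemmas \ref{scheme} and \ref{cost} give
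\[
\bbP\big(|\br_j(X)-B_j|>C\tau(\log n+t)\big)\le2e^{-t}.
\]
It remains to replace $t$ with $t+\log(2n)$ and to sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symmetric}]
Draw $a$ from $\bbQ$, and then $(\pi,\gamma)$ as in Lemma \ref{scheme}. Since $\bbQ$ is invariant under permutations, $X$ has law $\bbQ$. The conditional law of $\gamma$ does not depend on $a$, so $B$ is independent of $a$.

The joint law of $(X,\gamma)$ is at most $L$ times the one obtained from $\mu^{\otimes n}$. It is therefore enough to treat $\bbQ=\mu^{\otimes n}$ and $L=1$. In this case, as $\delta_O\le D_1$, Lemmas \ref{cost} and \ref{root} give
\[
\bbP\big(\rho_O^2>C\tau(\log n+t)\big)\le e^{-t}.
\]
We conclude with Lemmas \ref{scheme} and \ref{cost} and a union bound over $j$, as above.
\end{proof}

\subsection*{Proof of Theorem \ref{slopes}}

From now on, constants may depend on $f$ and on the other fixed data of the statement.

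\begin{proof}[Proof of (i)]
Let $v=z/n=\nabla\Lambda(\theta)$, so that $\theta$ ranges over a compact subset of $\Theta$. We first find an integer $r\ge2$ such that, uniformly in $\theta$,
\begin{equation}\label{young}
\sup_x f^\theta_r(x)\le\|f^\theta\|_{r/(r-1)}^r\le C .
\end{equation}
The first inequality is Young's, and the second is trivial on $\Z^d$. On $\R^d$, put $\epsilon=1/(r-1)$ and $\omega=1-\epsilon/(s-1)$. For large $r$, H\"older's inequality for the measure $f\,dx$ gives
\[
\int f^{1+\epsilon}e^{(1+\epsilon)\theta\cdot x}\,dx\le\Big(\int f^s\,dx\Big)^{1-\omega}\exp\Big(\omega\,\Lambda\big((1+\epsilon)\theta/\omega\big)\Big).
\]
If $r$ is large enough, $(1+\epsilon)\theta/\omega$ stays in a compact subset of $\Theta$. This proves \eqref{young}.

Lemma \ref{llt} now applies to any sequence of the densities $f^\theta$. It gives $cn^{-d/2}\le f_n^\theta(z)<\infty$ for $n\ge n_0$, uniformly in $z/n\in\cK$. In particular $(n,z)$ is admissible. Put $m=n-r$. Since $f$ and $f^\theta$ have the same bridges, the law of $(X_1,\dots,X_m)$ under $\bbP^{n,z}$ has the symmetric density
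\begin{equation}\label{dens}
\frac{f_r^\theta(z-x_1-\dots-x_m)}{f_n^\theta(z)}\le Cn^{d/2}
\end{equation}
with respect to $m$ independent steps of density $f^\theta$.

Let $Y_i=\Gamma_v^{-1/2}(X_i-v)$. The images of $f^\theta$ under this map belong to $\cM(\tau)$, with $p=5$ and with $K,\tau$ independent of $\theta$. By Theorem \ref{symmetric}, we can couple the bridges of $(Y_1,\dots,Y_m)$ and $(\gamma_1,\dots,\gamma_m)$ so that their uniform distance $\Delta'$ satisfies $\bbP(\Delta'>C(\log n+t))\le e^{-t}$. We complete both sequences to length $n$ according to their conditional laws.

For any sequence $x$ of length $n$ and any $j\le m$, we have $\br_j(x)=\br_j(x_1,\dots,x_m)+\frac jm\br_m(x)$. Since $\sum_{i\le n}Y_i=0$, it follows that
\[
\max_{j\le n}|\br_j(Y)-B_j|\le\Delta'+\sum_{i>m}|Y_i|+\max_{m\le j\le n}|B_j| .
\]
Each $Y_i$ has the law of $Y_1$, so \eqref{dens} gives $\bbP(|Y_i|>u)\le Cn^{d/2}e^{-u/\tau}$. For $j\ge m$ the covariance of $B_j$ is at most $r\,\id$. So the last two terms obey the same tail bound as $\Delta'$. Multiplying by $\Gamma_v^{1/2}$ proves (i).
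\end{proof}

\begin{proof}[Proof of (ii)]
With probability tending to one, all increments of $B$ are at most $\log n$. Hence there is $C_1>0$ such that, with $R_n=C_1\log n$, the event
\[
F_0=\{|X_i|\le R_n\text{ for all }i\}
\]
has probability at least $c$ under $\bbP^{n,z_n}$ for all large $n$. Put
\[
\Lambda_n(\theta)=\log\int_{|x|\le R_n}e^{\theta\cdot x}f(x)\,dx,\qquad
\psi_n(\theta)=\Lambda_n(\theta)-\theta\cdot\frac{z_n}n,
\]
and $\psi(\theta)=\Lambda(\theta)-\theta\cdot v$.

Every open half-space with $v$ on its boundary has positive mass. By compactness there are $c_1,R>0$ such that $\{|x|\le R,\ u\cdot(x-v)\ge2c_1\}$ has mass at least $c_1$ for every unit vector $u$. For large $n$ this gives $\psi_n(\theta)\ge c_1|\theta|+\log c_1$, while $\psi_n(0)\le0$. So $\psi_n$ has a minimizer $\theta_n$, and both $\theta_n$ and $\Lambda_n(\theta_n)$ are bounded.

Let $\theta_*$ be a limit point of $(\theta_n)$. Along the corresponding subsequence, Fatou's lemma and monotone convergence give, for every $\theta$,
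\[
\psi(\theta_*)\le\liminf\psi_n(\theta_n)\le\lim\psi_n(\theta)=\psi(\theta).
\]
As $\psi$ is strictly convex where it is finite, $\theta_*$ is its unique minimizer and $\theta_n\to\theta_*$. It suffices to prove that $\theta_*\in\Theta$, since then $\nabla\Lambda(\theta_*)=v$.

The density $g_n(x)=e^{\theta_n\cdot x-\Lambda_n(\theta_n)}f(x)\ind_{\{|x|\le R_n\}}$ has mean $z_n/n$. Its third moment is at most $R_n^3$, and $g_n\le n^Cf$. On any fixed ball, $g_n\ge cf$ for large $n$. So Lemma \ref{llt} applies to $(g_n)$. Let $F_1$ be the event that one step lies in $W_n=\{R_n<|x|\le2R_n\}$ and all the others have norm at most $R_n$. Then
\[
\frac1c\ge\frac{\bbP^{n,z_n}(F_1)}{\bbP^{n,z_n}(F_0)}
=n\int_{W_n}e^{\theta_n\cdot x-\Lambda_n(\theta_n)}f(x)\,\frac{g_n^{*(n-1)}(z_n-x)}{g_n^{*n}(z_n)}\,dx .
\]
By Lemma \ref{llt}, the last ratio tends to one uniformly on $W_n$. Therefore $\int_{W_n}e^{\theta_n\cdot x}f\,dx\le C/n$.

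Take $\epsilon=1/(8C_1)$. As soon as $|\theta_n-\theta_*|\le\epsilon$, we get
\[
\int_{W_n}e^{\theta_*\cdot x+\epsilon|x|}f(x)\,dx\le\frac Cn\,e^{4\epsilon R_n}=Cn^{-1/2}.
\]
These bounds are summable along $n=2^k$, and the corresponding sets $W_n$ cover the complement of a ball. Hence $\Lambda$ is finite in a neighborhood of $\theta_*$.
\end{proof}

\subsection*{Proof of Theorem \ref{allends}}

\begin{proof}
Let $B^*=\max_j|B_j|$. The Gaussian maximal inequality gives $\bbE e^{uB^*}\le Ce^{Cu^2n}$ for $u\ge0$.

We start with the last assertion. Let $\cK\subset\cV$ be compact, $z/n\in\cK$ and $n\ge n_0$, and use the coupling of Theorem \ref{slopes}(i). The map $w\mapsto\Gamma_w^{1/2}$ is smooth on $\cV$, so
\[
\Delta(\Gamma_v^{1/2})\le\Delta(\Gamma_{z/n}^{1/2})+C|z/n-v|\,B^* .
\]
For small $\lambda$, the Cauchy--Schwarz inequality bounds the left side of \eqref{dw} by $Cn\exp(C\lambda^2|z-nv|^2/n)$. This proves \eqref{dw} once $C\lambda^2\le\eta$.

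Now put $N=n+|z|^2/n$ and $G=|z|+\|\Gamma_v^{1/2}\|B^*$. In any coupling,
\begin{equation}\label{crude}
\Big|\Delta(\Gamma_v^{1/2})-\max_j|S_j|\Big|\le G,\qquad\text{and}\qquad \bbE e^{uG}\le Ce^{CuN}\quad\text{for }0\le u\le1 .
\end{equation}
Assume (b), and let $\cK\subset\cV$ be a closed ball of positive radius centered at $v$. It remains to treat the pairs with $z/n\notin\cK$ or $n<n_0$. For these, $N\le C(1+|z-nv|^2/n)$. We apply (b) with a sufficiently small constant in place of $\eta$. Then \eqref{crude} and the Cauchy--Schwarz inequality give \eqref{dw} for small $\lambda$, in any coupling.

Conversely, assume (a). We always have $|z-nv|^2/n\le CN$, and any power of $n$ is at most a constant times $e^{\eta n}$. So \eqref{crude} and the Cauchy--Schwarz inequality give (b) in the same way.
\end{proof}

\appendix
\section{ }

We state the two quoted results used in Section 4, derive a concentration bound from the second, and prove the local limit lemma.

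\subsubsection*{About Lemma \ref{signs}}
The following is a special case of \cite[Proposition 8.1.8]{AGS}, applied forward and backward in time.

\begin{theorem}[Continuity equation]\label{flow}
Let $w_s(y)$ be a continuous vector field on $(0,\infty)\times\R^d$, Lipschitz in $y$ locally uniformly in $s$. Let $(\nu_s)$ be a weakly continuous family of probability measures such that $\int|w_s|\,d\nu_s$ is locally integrable in $s$, and $\partial_s\nu_s+\operatorname{div}(w_s\nu_s)=0$ in the sense of distributions. Then $\nu_s$ is the image of $\nu_1$ under the flow of $w$ from time $1$ to time $s$.
\end{theorem}

\subsubsection*{About Lemma \ref{scheme}}
For a function $F$ of a uniform permutation of $m$ objects, let $F^{ij}$ be its value after the places $i$ and $j$ are transposed. The next inequality is due to Gao and Quastel \cite{GQ}; see also Bobkov and Tetali \cite{BT}.

\begin{theorem}[Modified logarithmic Sobolev inequality]
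There is an absolute constant $C$ such that for all $m\ge2$ and all $F$
\[
\bbE(Fe^F)-\bbE e^F\log\bbE e^F\le\frac Cm\sum_{i<j}\bbE\big[(F-F^{ij})(e^F-e^{F^{ij}})\big].
\]
\end{theorem}

\begin{lemma}\label{herbst}
If $\frac1m\sum_{i<j}(F-F^{ij})^2\le\sigma^2$ at every permutation, then $\bbE\exp(c(F-\bbE F)^2/\sigma^2)\le2$ for an absolute constant $c$.
\end{lemma}

\begin{proof}
This is Herbst's argument. Let $\phi(\lambda)=\log\bbE e^{\lambda F}$. Apply the theorem to $\lambda F$, and use $(a-b)(e^a-e^b)\le\frac12(a-b)^2(e^a+e^b)$ together with the invariance of the uniform measure. This gives $\lambda\phi'-\phi\le C\lambda^2\sigma^2$, that is, $(\phi/\lambda)'\le C\sigma^2$. Hence $\phi(\lambda)\le\lambda\bbE F+C\lambda^2\sigma^2$ for $\lambda>0$. The same holds for $-F$, and the claim follows from the resulting Gaussian tail bound.
\end{proof}

\subsubsection*{A local limit lemma}
Let $\varphi$ be the standard Gaussian density of $\R^d$. Let $f$ satisfy Assumption \ref{as}, and let $f_\circ$ be its restriction to a ball, normalized to have mass one. On $\Z^d$ we take the ball so large that the differences of points of the support of $f_\circ$ generate $\Z^d$. The characteristic function then satisfies $|\hat f_\circ(\omega)|\le1-c\min(|\omega|^2,1)$. Here $\omega$ ranges over $[-\pi,\pi]^d$ in the lattice case, and over $\R^d$ otherwise.

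\begin{lemma}\label{llt}
Fix $\epsilon>0$ and $s\in(1,2]$. Let $g_n$ be probability densities on $\bbG$ such that, for large $n$,
\[
g_n\ge\epsilon f_\circ,\qquad\int|x|^3g_n\,dx\le n^{1/10},\qquad\|g_n\|_s\le e^{\sqrt n}.
\]
Let $v_n$ and $M_n$ be their means and covariances. Then $M_n\ge c\,\id$ for large $n$, and for $k\in\{n-1,n\}$
\[
\lim_{n\to\infty}\ \sup_{z\in\bbG}\Big|\sqrt{\det(kM_n)}\;g_n^{*k}(z)-\varphi\big((kM_n)^{-1/2}(z-kv_n)\big)\Big|=0 .
\]
\end{lemma}

\begin{proof}
From $g_n\ge\epsilon f_\circ$ we get $M_n\ge c\,\id$ and $|\hat g_n(\omega)|\le\exp(-c\min(|\omega|^2,1))$. Also $\|M_n\|\le n^{1/15}$. Let $s'$ be the exponent conjugate to $s$. The Hausdorff--Young inequality gives $\int|\hat g_n|^{s'}\le Ce^{s'\sqrt n}$. For large $n$ the function $g_n^{*k}$ is continuous, being the convolution of a bounded function with an integrable one. So Fourier inversion holds at every point.

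For $|\omega|\le n^{-2/5}$, Taylor's formula gives
\[
\hat g_n(\omega)^k\,e^{-ik\,v_n\cdot\omega}=\exp\Big(-\frac k2\,\omega\cdot M_n\omega\Big)\big(1+O(n^{-1/10})\big).
\]
This region therefore contributes $O(n^{-1/10})$ to the difference in the statement. Outside it, the integral of $|\hat g_n|^k$ is at most
\[
Ce^{-cn^{1/5}}+Ce^{-c(k-s')+s'\sqrt n},
\]
and that of the Gaussian factor is at most $Ce^{-cn^{1/5}}$. Since $\det(kM_n)$ grows at most polynomially, these terms are negligible.
\end{proof}

\end{document}
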